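\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\DN{\mathcal{DN}}\def\law{\mathcal L}\def\HH{\mathcal H}\def\GG{\mathcal G}
\def\dtv{d_{\rm TV}}\def\var{{\rm Var}\,}\def\e{\varepsilon}\def\th{\theta}\def\om{\omega}

\begin{document}
\title{Discrete normal approximation in total variation\\ for statistics of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a total variation version of de Jong's central limit theorem for $\Z^d$-valued statistics of any fixed order in independent random variables. Under a bound on the kernels, the fourth moment conditions imply discrete normal approximation, at the central limit rate up to logarithmic factors, unless there is an obstruction on the scale of the lattice itself. No symmetry is assumed, and the increments may be large. A simple combinatorial condition excludes the obstruction. We apply the results to random colourings of arbitrary hypergraphs, and to the joint distribution of subgraph counts in sparse random hypergraphs.
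\end{abstract}

\section{Introduction}
The discrete normal distribution $\DN_d(\mu,V)$ is obtained by rounding each coordinate of an $\mathcal N_d(\mu,V)$ vector to the nearest integer. Barbour, Luczak \& Xia (2018) showed how Stein's method can bound its total variation distance from the law of a random vector $W\in\Z^d$, and Barbour \& Xia (2019) extended their results to local dependence. Besides the quantities familiar from the central limit theorem, their bounds involve
\[
 \e_1:=\max_{1\le i\le d}\dtv\bigl(\law(W),\law(W+e^{(i)})\bigr),
\]
which has to be small for any such approximation to hold. They also involve conditional versions of $\e_1$, multiplied by third moments of the increments of a coupling. This works well if the increments are bounded. If changing one of the underlying variables moves $W$ a long way, however, one has to know beforehand that $\law(W)$ is nearly flat over that distance, which is most of what is to be proved. Statistics of this kind, such as subgraph counts, have been treated one family at a time.

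In this paper, we show that, for statistics of finite order, the flatness comes for free. On every scale between a power of the logarithm of the variance and the standard deviation, it follows from the fourth moment conditions that give the central limit theorem.

Let $X=(X_1,\dots,X_n)$ have independent coordinates, with values in arbitrary standard Borel spaces. Let $W=W(X)\in\Z^d$ have finite fourth moments, mean $\mu$ and non-singular covariance matrix $V$. Suppose that $W$ has \emph{order at most $k$}, meaning that it is a sum of functions each involving at most $k$ of the $X_u$. Its Hoeffding decomposition is then
\[
 Z:=W-\mu=\sum_{j=1}^kZ^{(j)},\qquad Z^{(j)}=\sum_{|J|=j}Z_J,
\]
where $Z_J$ is a function of $(X_u,\,u\in J)$ that has mean zero in each of these variables separately. For $\th\in\R^d$, define
\[
 s_j(\th)^2:=\sum_{l\ge j}\var(\th^TZ^{(l)}),\qquad
 \HH_j:=\{\th^TZ^{(j)}\colon s_j(\th)\le1\},\qquad \HH:=\bigcup_{j=1}^k\HH_j,
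\]
so that $s_1(\th)^2=\th^TV\th$ and $s_{k+1}=0$. Let $X'$ be an independent copy of $X$, and let $D_uF$ be the amount by which $F(X)$ decreases when $X_u$ is replaced by $X_u'$. With $\kappa(F,F,G,G):=\E F^2G^2-\E F^2\E G^2-2(\E FG)^2$, our measure of normality is
\begin{equation}\label{delta}
 \delta:=\sup_{F,G\in\HH}|\kappa(F,F,G,G)|+\sup_{F\in\HH}\sum_u\E(D_uF)^4 .
\end{equation}

We also need a bound on the kernels. Let $X^+$ and $X^-$ be independent copies of $X$. For a vector $\om$ of signs, write $X^\om:=(X_u^{\om_u})$, and define the mixed differences
\[
 T_J:=\sum_{\om\in\{\pm1\}^J}\Bigl(\prod_{u\in J}\om_u\Bigr)Z_J(X^\om).
\]
We assume that, for some $b\ge1$ and $\gamma\ge0$, almost surely
\begin{equation}\label{kernel}
 |\th^TT_J|\le b|\th|+\gamma\,s_{|J|+1}(\th)\qquad\text{for all $\th$ and $J$.}
\end{equation}
Bounded kernels satisfy this with $\gamma=0$. Kernels of lower order may also be large, provided that they are small compared with the standard deviation of the terms of higher order. Finally, set
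\[
 \e_0:=\delta^{1/2}+\gamma+\lambda_{\min}(V)^{-1/2},\qquad \ell:=\log(3+{\rm Tr}\,V).
\]

\begin{theorem}\label{main1}
There are constants $B=B(k,d)$ and $C=C(k,d,b)$ such that
\[
 \dtv\bigl(\law(W),\DN_d(\mu,V)\bigr)\le C(\e_0+\e_1)\,\ell^B .
\]
Moreover, whatever the value of $\e_1$, there is a random vector $\xi\in\Z^d$, independent of $W$ and with $\E|\xi|\le C\ell^B$, such that $\dtv(\law(W+\xi),\DN_d(\mu,V))\le C\e_0\ell^B$.
\end{theorem}

If $d=1$ and $Z=Z^{(k)}$, then $\delta$ is at most a constant multiple of the modulus of the standardized fourth cumulant plus the largest standardized influence (D\"obler \& Peccati, 2017). These are the quantities in de Jong's (1990) theorem, and the square root of their sum is the order of D\"obler \& Peccati's Wasserstein bound. Theorem~\ref{main1} gives this rate in total variation, up to logarithmic factors and the unavoidable $\e_1$. For convergence, $\e_1$ need only be smaller than a power of $1/\ell$, however large the increments are.

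The term $\gamma$ cannot be dropped. Let $S\sim{\rm Bi}(n,1/2)$, and let $Y$ independently count the monochrome edges among $n$ disjoint edges whose vertices are uniformly $3$-coloured. For $W=nS+Y$, both $\delta^{1/2}$ and $\e_1$ are $O(n^{-1/2})$, but $W$ concentrates near an arithmetic progression of step $n$.

The next theorem dispenses with $\e_1$. Let $k_i$ be the \emph{order} of coordinate $i$, the largest $j$ for which $Z_i^{(j)}\ne0$. Obtain $T_J^\circ$ from $T_J$ by setting to zero the coordinates whose order is not $|J|$. An \emph{$i$-matching} is a family of disjoint sets $J_1,J_2,\ldots$ of size $k_i$ such that $T^\circ_{J_l}=\pm e^{(i)}$ for each $l$, and $T_J^\circ=0$ for every other subset $J$ of their union that has size $k_i$. Let $\e_2(L)$ be the probability that, for some $i$, there is no $i$-matching with at least $L$ members.

\begin{theorem}\label{main2}
There are constants $B=B(k,d)$ and $C=C(k,d,b)$ such that
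\[
 \dtv\bigl(\law(W),\DN_d(\mu,V)\bigr)\le C\{\e_0+\e_2(\ell^B)\}\,\ell^B .
\]
\end{theorem}

For $k=1$, this asks that a polylogarithmic number of the summands can make unit steps in each coordinate direction. We do not track the dependence on $d$, or optimize $B$. The theorems say nothing if $\delta$ tends to zero more slowly than $\ell^{-2B}$.

We know of no earlier lattice theorem of this generality. Total variation limit theorems for general polynomials have been proved when the variables have a continuous component (Bally \& Caramellino, 2019; Herry, Malicet \& Poly, 2024). On the lattice, there are local limit theorems for subgraph counts in dense random graphs (Gilmer \& Kopparty, 2016; Berkowitz, 2018; Sah \& Sawhney, 2022; Sah, Sawhney \& Zhu, 2024), and for cliques in sparse ones (Ara\'ujo \& Mattos, 2023; Cohen Antonir, Hoshen \& Zhukovskii, 2026). Kwan, Sah, Sauermann \& Sawhney (2023) obtained sharp anticoncentration for edge counts in random subsets of Ramsey graphs.

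We borrow three devices from this work: repeated Cauchy--Schwarz, Taylor expansion of a small non-linear part of a phase, and shrinking the sets of variables used as the frequency grows. The fourth moment computation follows D\"obler \& Peccati (2017), and the treatment of low frequencies is Tikhomirov's (1980) form of Stein's method. The main new ingredient is Lemma~\ref{thin}, which carries out the shrinking for an arbitrary array of coefficients, using only what the fourth moment provides.

The paper is organized as follows. Section~\ref{illus} describes an application. In Section~\ref{DN}, the theorems are deduced from two estimates of the characteristic function, and Theorem~\ref{main2} is extended to allow non-linear centring. The high frequency estimate is proved in Section~\ref{high}. Section~\ref{examples} contains the examples, and Section~\ref{tech} the proofs of the lemmas.

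\subsection{Illustration}\label{illus}
Take any $k$-uniform hypergraph, $k\ge2$, with $n$ vertices, edge set $E\ne\emptyset$ and maximum degree $r$. Give the vertices independent colours, using colour $i$ with probability $p_i>0$, $1\le i\le m$. Let $N_i$ count the vertices of colour $i$, and $M_i$ the edges all of whose vertices have colour $i$. Set $W:=(N_1,\dots,N_{m-1},M_1,\dots,M_m)$.

\begin{theorem}\label{colour}
If $m\ge3$, there are $B$ and $C$, depending only on $k$, $m$ and the $p_i$, such that
\[
 \dtv\bigl(\law(W),\DN_{2m-1}(\mu,V)\bigr)\le C\,r\,|E|^{-1/2}(\log n)^B .
\]
\end{theorem}

For $r$-regular graphs with $r$ fixed, Barbour, Luczak \& Xia (2018, Theorem~4.7) obtained the order $n^{-1/2}\log n$, which has a better logarithmic factor. Their argument, like that of Barbour \& Xia (2019), uses vertices that have no neighbours of some colour, and these become exponentially rare as the degree grows. Theorem~\ref{colour} gives the order $(r/n)^{1/2}(\log n)^B$ for every $r$, and Remark~\ref{lower} shows that this is sharp up to logarithmic factors. Another example at the boundary $r\asymp|E|^{1/2}$ is the number of three-term progressions in a dense random subset of $\Z/n\Z$, for which the local central limit theorem fails (Berkowitz, Sah \& Sawhney, 2021).

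\section{Discrete normal approximation}\label{DN}
In Sections \ref{DN}, \ref{high} and~\ref{tech}, positive constants $c$ and $C$ depend only on $k$, $d$ and $b$. The first two results concern any centred vector $Z$ of order at most $k$, with covariance matrix $V$, that satisfies \eqref{kernel}; integer values play no part in them. The lemma is proved in Section~\ref{fourth}.

\begin{lemma}\label{low}
For all $\th$, we have $|\E e^{i\th^TZ}-e^{-\th^TV\th/2}|\le C\delta^{1/2}(1+s_1(\th))^3$.
\end{lemma}

Now let $\om$ be a vector of independent uniform signs, independent of $(X^+,X^-)$, so that $X^\om$ has the same law as $X$. We write $\E_\om$ for expectation over $\om$ alone.

\begin{proposition}\label{key}
There are $B_0=B_0(k)$ and $\ell_0=\ell_0(k,d,b)$ with the following property. If $\ell\ge\ell_0$ and $\e_0\le\ell^{-B_0}$, then there is an event $\GG$, determined by $(X^+,X^-)$, such that $\P[\GG^c]\le C\e_0$ and such that, on $\GG$,
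\[
 \bigl|\E_\om\exp\{i\th^TZ(X^\om)\}\bigr|\le Ce^{-c\ell^2}
\]
for every $\th\in[-\pi,\pi]^d$ with $s_1(\th)\ge\ell^{B_0}$, provided that either
\begin{enumerate}
\item[\rm(a)] $|\th|\le\ell^{-B_0}$, or
\item[\rm(b)] for each $i$, there is an $i$-matching with at least $\ell^{B_0}$ members.
\end{enumerate}
\end{proposition}

We prove Theorem~\ref{main2} in a form that allows each coordinate to be centred at a function of the preceding ones, as in the skew lattices of Sah, Sawhney \& Zhu (2024). For arbitrary real functions $g_i$, define $z\colon\Z^d\to\R^d$ by
\[
 z_i(w):=w_i-g_i(w_1,\dots,w_{i-1}).
\]
The cubes $z(w)+[-\frac12,\frac12)^d$, $w\in\Z^d$, tile $\R^d$. Let $W^*$ be the label $w$ of the cube that contains $Y\sim\mathcal N_d(0,V)$. Equivalently, $W_i^*$ is the integer nearest to $g_i(W_1^*,\dots,W^*_{i-1})+Y_i$. If $g_i\equiv\mu_i$, then $W^*\sim\DN_d(\mu,V)$.

\begin{theorem}\label{skew}
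Suppose that $W\in\Z^d$, and that $Z:=z(W)$ has mean zero, finite fourth moments, non-singular covariance matrix $V$ and order at most $k$, and satisfies \eqref{kernel}. With all quantities defined in terms of this $Z$,
\[
 \dtv(\law(W),\law(W^*))\le C\{\e_0+\e_2(\ell^B)\}\,\ell^B .
\]
\end{theorem}

\begin{proof}
Take $B:=(d+3)B_0+d$. We may assume that $\e_0\le\ell^{-B}$. We may also assume that $\ell$ is large, because $\e_0\ge e^{-\ell/2}$. Write $v:=(\det V)^{1/2}\le e^{d\ell/2}$, and realize $W$ as $W(X^\om)$. Let $\GG'$ be the event that $\GG$ and (b) both hold, and set
\[
 \e:=\e_0+\e_2(\ell^{B_0}),\qquad \phi(\th):=\E\{e^{i\th^TZ}I[\GG']\}.
\]
The ellipsoid $\{s_1(\th)\le\ell^{B_0}\}$ has volume at most $C\ell^{dB_0}/v$, and $|\th|\le\e_0\ell^{B_0}\le1$ on it. Inside it, Lemma~\ref{low} shows that $\phi(\th)$ is within $C\e\ell^{3B_0}$ of $e^{-\th^TV\th/2}$. On the rest of $[-\pi,\pi]^d$, Proposition~\ref{key} gives $|\phi(\th)|\le Ce^{-c\ell^2}\le C\e_0/v$. Hence
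\begin{equation}\label{L1}
 \int_{\R^d}\bigl|\phi(\th)I[\th\in[-\pi,\pi]^d]-e^{-\th^TV\th/2}\bigr|\,d\th\le C\e\,\ell^{(d+3)B_0}/v .
\end{equation}

If $w'\ne w$, and $i$ is the first coordinate in which they differ, then $z_i(w')-z_i(w)$ is a non-zero integer. Thus the average of $\exp\{i\th^T(z(w')-z(w))\}$ over $[-\pi,\pi]^d$ equals $I[w'=w]$, and so
\[
 \P[W=w,\,\GG']=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\phi(\th)e^{-i\th^Tz(w)}\,d\th .
\]
The gradient of the $\mathcal N_d(0,V)$ density is bounded by $C\e_0/v$, so that its value at $z(w)$ is within $C\e_0/v$ of $\P[W^*=w]$. With \eqref{L1}, this gives
\begin{equation}\label{point}
 \sup_w\bigl|\P[W=w,\,\GG']-\P[W^*=w]\bigr|\le C\e\,\ell^{(d+3)B_0}/v .
\end{equation}
At most $C\ell^dv$ of the cubes meet $\{y\colon y^TV^{-1}y\le\ell^2\}$, and the others carry Gaussian mass at most $Ce^{-\ell^2/4}\le C\e_0$. The total variation distance equals $\sum_w(\P[W^*=w]-\P[W=w])_+$, so the theorem follows from \eqref{point}.
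\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We make the same reductions, taking $\xi=0$ in the trivial cases. Fix a probability density $h$ in the Schwartz class whose characteristic function $\hat h$ vanishes outside the unit ball, and put $K:=\ell^{B_0}$. By Poisson summation, $\P[\xi=w]:=K^{-d}h(w/K)$ defines a law on $\Z^d$, with characteristic function $\hat h(K\th)$ on $[-\pi,\pi]^d$; and $\E|\xi|\le CK$.

Repeat the preceding proof for $W+\xi$, with $\GG'=\GG$. Then $\phi(\th)$ is multiplied by $\hat h(K\th)$. This factor vanishes unless (a) holds, and it is within $CK|\th|\le C\e_0\ell^{2B_0}$ of $1$ on the ellipsoid. Hence \eqref{L1} holds with $\e=\e_0$, proving the second statement. The first follows, because $\dtv(\law(W),\law(W+\xi))\le\e_1\E|\xi|_1$.
\end{proof}

\section{High frequencies}\label{high}
Given $(X^+,X^-)$, the phase $\th^TZ(X^\om)$ is a polynomial in the signs $\om$. We use hypercontractivity (O'Donnell, 2014, Chapter~9): if $Q$ is a polynomial of degree at most $D$ in independent uniform signs, then, for $q\ge2$ and $t>0$,
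\begin{equation}\label{hyper}
 \|Q\|_q\le(q-1)^{D/2}\|Q\|_2,\qquad \P[|Q|>t\|Q\|_2]\le C_D\exp\{-c_Dt^{2/D}\}.
\end{equation}
For a matrix $\mathsf M$, write $\|\mathsf M\|_{(4)}^4:={\rm Tr}(\mathsf M\mathsf M^T)^2$. This Schatten norm does not increase on passing to a submatrix, and is at most the Frobenius norm. For an array $(t_J,\,|J|=j)$ and $1\le l<j$, let $t^{\langle l\rangle}$ be the matrix whose rows are the $(j-l)$-sets $J_1$ and whose columns are the $l$-sets $J_2$. Its entries are $t_{J_1\cup J_2}$ if the sets are disjoint, and zero otherwise.

Three lemmas are needed, all proved in Section~\ref{tech}. The first transfers the fourth moment conditions to the coefficients of the polynomial.

\begin{lemma}\label{good}
If $\delta\le1$, there is an event $\GG$, determined by $(X^+,X^-)$ and with $\P[\GG^c]\le C\delta^{1/2}$, on which the following hold for all $\th$ and $j$, where $t_J:=\th^TT_J$ for $|J|=j$:
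\begin{enumerate}
\item[\rm(i)] $\bigl|\sum_Jt_J^2-2^j\var(\th^TZ^{(j)})\bigr|\le\frac12s_j(\th)^2$;
\item[\rm(ii)] $\|t^{\langle l\rangle}\|_{(4)}^4\le C\delta^{1/2}s_j(\th)^4$ for $1\le l<j$;
\item[\rm(iii)] ${\rm Var}_\om\{\th^TZ^{(j)}(X^\om)\}\le Cs_j(\th)^2$.
\end{enumerate}
\end{lemma}

The second shows that a polynomial perturbation of moderate size cannot destroy the cancellation in a linear phase.

\begin{lemma}\label{linear}
Let $M\ge M_0(k)$ be an integer, and let $R$ be a polynomial in $\om$ of degree at most $k$. If the real numbers $a_u$ satisfy $\sum_u\sin^2a_u\ge M^{3k+3}(1+\|R\|_2^2)$, then
\[
 \Bigl|\E\exp\Bigl\{i\sum_ua_u\om_u+iR(\om)\Bigr\}\Bigr|\le Ce^{-M}.
\]
\end{lemma}

For the third, let $I_1,\dots,I_j$ be disjoint sets, and let $\tau$ be a real array on $I_1\times\dots\times I_j$, with sum of squares $\|\tau\|^2$. For $\emptyset\ne S\subsetneq\{1,\dots,j\}$, let $\tau_S$ be the matrix in which the positions in $S$ index the rows and the remaining positions index the columns. Set
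\[
 q(\tau):=\max_S\|\tau_S\|_{(4)}^4\big/\|\tau\|^4 .
\]
With $\om'$ an independent copy of $\om$ and $\eta:=\om-\om'$, define
\begin{equation}\label{au}
 a_u:=\sum_{u_2\in I_2,\dots,u_j\in I_j}\tau(u,u_2,\dots,u_j)\,\eta_{u_2}\cdots\eta_{u_j},\qquad u\in I_1 .
\end{equation}
These sums may be large, in which case their sizes say nothing about their values modulo $\pi$. The lemma shows that they can always be made small, while keeping enough variance.

\begin{lemma}\label{thin}
Let $2\le j\le k$, $A\ge A_0(k)$ and $L:=A^{2k+6}$. Suppose that
\[
 A\le\|\tau\|^2\le2^{A/2},\qquad q(\tau)\le1/L,\qquad \max|\tau|\le L^{-k}.
\]
Then $I_1,\dots,I_j$ can be replaced by subsets for which
\[
 \P\Bigl[\sum_{u\in I_1}\sin^2a_u<A/4\Bigr]\le C\exp\{-cA^{1/k}\}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{key}]
Put $M:=\lceil\ell^2\rceil$ and $\alpha:=2k^2+6k+4$. For $1\le j\le k$, define
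\[
 \Lambda_{k+1}:=M,\quad \Lambda_j:=\Lambda_{j+1}^\alpha;\qquad K_1:=\Lambda_1^\alpha,\quad K_{j+1}:=K_j^\alpha ,
\]
and choose $B_0$ so that $\ell^{B_0}\ge K_{k+1}^2$. Take $\GG$ from Lemma~\ref{good}, and fix $(X^+,X^-)$ in $\GG$. Probabilities now refer to the signs alone.

Obtain $\th^{[j]}$ from $\th$ by setting to zero the coordinates of order less than $j$. Let $j\le k$ be the largest index such that $s_j(\th)\ge\Lambda_j$ or $|\th^{[j]}|\ge1/K_j$. There is one, since $s_1(\th)\ge\Lambda_1$. Thus
\begin{equation}\label{above}
 s_{j+1}(\th)<\Lambda_{j+1},\qquad |\th^{[j+1]}|<1/K_{j+1},\qquad \gamma s_{j+1}(\th)\le1/K_{k+1}.
\end{equation}
Write $\th^TZ(X^\om)=P(\om)+R(\om)$, where $R$ is the sum of the Hoeffding terms of orders greater than $j$, centred at its $\om$-mean. Then $R$ has degree at most $k$, and $\|R\|_2\le C\Lambda_{j+1}$ by Lemma~\ref{good}(iii). The polynomial $P$ has degree at most $j$, and, for $|J|=j$, its coefficient of $\prod_{u\in J}\om_u$ is $\tau_J:=2^{-j}\th^TT_J$.

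We first find disjoint sets $I_1,\dots,I_j$ such that the sums \eqref{au}, formed with $\tau(u_1,\dots,u_j):=\tau_{\{u_1,\dots,u_j\}}$, satisfy
\begin{equation}\label{spread}
 \P\Bigl[\sum_{u\in I_1}\sin^2a_u<\Lambda_j/4\Bigr]\le Ce^{-cM}.
\end{equation}

\emph{Case 1: $|\th^{[j]}|<1/K_j$.} This is always the case under (a). Here $s_j(\th)\ge\Lambda_j$, so that $\var(\th^TZ^{(j)})\ge\frac12s_j(\th)^2$ by \eqref{above}. Lemma~\ref{good}(i) then gives $\sum_J\tau_J^2\asymp s_j(\th)^2$. Applying \eqref{kernel} to $\th^{[j]}$ gives $\max|\tau_J|\le(b+1)/K_j$.

If $j=1$, take $I_1=\{1,\dots,n\}$. Then $a_u=\tau_{\{u\}}\in[-1,1]$, and \eqref{spread} is immediate. If $j\ge2$, averaging over uniformly random partitions gives a partition $I_1,\dots,I_j$ of the indices with $\|\tau\|^2\ge j!\,j^{-j}\sum_J\tau_J^2$. Each $\tau_S$ is a submatrix of some $\tau^{\langle l\rangle}$, so that $q(\tau)\le C\delta^{1/2}\le CK_{k+1}^{-2}$ by Lemma~\ref{good}(ii). Also $c\Lambda_j^2\le\|\tau\|^2\le Ce^\ell$. Hence Lemma~\ref{thin} applies with $A=\Lambda_j$, and gives \eqref{spread}.

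\emph{Case 2: $|\th^{[j]}|\ge1/K_j$.} Now (b) holds. By \eqref{above}, some coordinate $i$ of order exactly $j$ has $|\th_i|\ge c/K_j$. Take an $i$-matching $(J_l)$ with $K_j^3$ members, and put one element of each $J_l$ into each of $I_1,\dots,I_j$. Coordinates of order less than $j$ contribute nothing to $\tau$. Those of order greater than $j$ contribute at most $(b+1)/K_{j+1}$ to each entry, by \eqref{kernel} applied to $\th^{[j+1]}$, and \eqref{above}. So, for $u\in I_1\cap J_l$,
\[
 \Bigl|a_u\mp2^{-j}\th_i\prod_{v\in J_l\setminus\{u\}}\eta_v\Bigr|\le(b+1)K_j^{3(j-1)}/K_{j+1}\le|\th_i|/4 .
\]
The products are non-zero independently, each with probability $2^{1-j}$. When this happens, $|\th_i|/4\le|a_u|\le3\pi/4$, so that $\sin^2a_u\ge c/K_j^2$. Since $cK_j\ge\Lambda_j$, Hoeffding's inequality gives \eqref{spread}.

To finish, let $\Delta_lf$ denote $f$ minus its value when the signs in $I_l$ are replaced by those of $\om'$. The Cauchy--Schwarz inequality gives $|\E e^{if}|^2\le\E e^{i\Delta_lf}$. Iterating,
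\[
 |\E e^{i(P+R)}|^{2^{j-1}}\le\E\bigl|\E_1\exp\{i\Delta_2\cdots\Delta_j(P+R)\}\bigr|,
\]
where $\E_1$ averages over the signs in $I_1$ only. Because $P$ has degree at most $j$, the function $\Delta_2\cdots\Delta_jP$ equals $\sum_{u\in I_1}a_u\om_u$, plus terms not involving these signs. The polynomial $R':=\Delta_2\cdots\Delta_jR$ has degree at most $k$, and $\|R'\|_2\le C\Lambda_{j+1}$. By \eqref{hyper}, applied to $\E_1R'^2$, we have $\E_1R'^2\le M^k\Lambda_{j+1}^2$ except with probability $Ce^{-cM}$. Since $\Lambda_j/4\ge M^{3k+3}(1+M^k\Lambda_{j+1}^2)$, it follows from \eqref{spread} and Lemma~\ref{linear} that the right hand side of the last display is at most $Ce^{-cM}$.
\end{proof}

\section{Examples}\label{examples}
\subsection{Monochrome edges}
\begin{proof}[Proof of Theorem~\ref{colour}]
Constants may now depend on the $p_i$. Write $\rho:=r|E|^{-1/2}$, and $\th=(\th_N,\th_M)$. Let $X_u$ be the colour of $u$, let $Y_{ui}:=I[X_u=i]-p_i$, and let $d(J)$ be the number of edges containing $J$. The Hoeffding term of $M_i$ indexed by $J$ is $d(J)p_i^{k-|J|}\prod_{u\in J}Y_{ui}$.

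For an edge $J$, the $M_i$-coordinate of $T_J$ is $\prod_{u\in J}(I[X_u^+=i]-I[X_u^-=i])$. Take three distinct colours $i,i',i''$. If $\{X_u^+,X_u^-\}$ is $\{i,i'\}$ at one vertex of $J$ and $\{i,i''\}$ at the others, then $T_J$ is, up to sign, the unit vector for $M_i$. This has probability at least $c$. Since $\E(\th^TT_J)^2=2^k\var(\th^TZ_J)$, it follows that
\begin{equation}\label{top}
 s_k(\th)\ge c|E|^{1/2}|\th_M| .
\end{equation}
Also $\|\th^TZ_{\{u\}}\|_2\ge c|\th_N|-Cr|\th_M|$ for each $u$, and $n\ge|E|/r$. Hence $|\th_N|\le C\rho\,s_1(\th)$, and $\lambda_{\min}(V)^{-1/2}\le C\rho$. Because $d(J)\le r$, with $d(J)\le1$ if $|J|=k$, \eqref{top} shows that \eqref{kernel} holds with $b\le C$ and $\gamma\le C\rho$.

Given $F,G\in\HH$, let $f_J$ be the larger of the supremum norms of their Hoeffding terms $F_J$ and $G_J$. The bounds just obtained, and the equivalence of norms on a finite probability space, give
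\[
 \sum_Jf_J^2\le C,\qquad \sum_{J\ni u}f_J\le C\rho\quad\text{for each }u.
\]
Thus $|D_uF|\le C\rho$, and $\sum_u\E(D_uF)^4\le C\rho^2\sum_u\E(D_uF)^2\le C\rho^2$.

Next, $\kappa(F,F,G,G)$ is a sum of joint cumulants indexed by quadruples $(J_1,\dots,J_4)$, each of modulus at most $C\prod_lf_{J_l}$. Such a cumulant vanishes unless each set is contained in the union of the other three, and their intersection graph is connected. Relabel so that $J_1$ and $J_4$ are leaves of a spanning tree of this graph, and use $f_{J_1}f_{J_4}\le f_{J_1}^2+f_{J_4}^2$. In the sum of $f_{J_1}^2f_{J_2}f_{J_3}$, there are at most $C$ choices of $J_4$. Summing over $J_2$ and $J_3$ along the tree gives a factor $C\rho^2$, and $\sum f_{J_1}^2\le C$. The other sum is similar. Hence $\delta\le C\rho^2$, and $\e_0\le C\rho$.

Finally, a greedy choice gives at least $|E|/(kr)^2$ edges, no two of which are met by a common edge. Those that show the pattern of colours described above form a matching for $M_i$. The vertices with $\{X_u^+,X_u^-\}=\{i,m\}$ form a matching for $N_i$. The sizes of these matchings are binomial, with means at least $c\rho^{-2}$. So $\e_2(L)\le C\rho^2$ whenever $L\le c\rho^{-2}$. Since $\ell\le C\log n$, the result follows from Theorem~\ref{main2}, being trivial if $\ell^B>c\rho^{-2}$.
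\end{proof}

\begin{remark}\label{lower}
For an $r$-regular graph, consider
\[
 F:=\frac{N_1-np_1}{\sqrt n},\qquad G:=\frac{M_1-\E M_1-rp_1(N_1-np_1)}{\sqrt{nr}}=\frac1{\sqrt{nr}}\sum_{\{u,v\}\in E}Y_{u1}Y_{v1}.
\]
Then $\E F^2G=p_1^2(1-p_1)^2(r/n)^{1/2}$. Under $\mathcal N_{2m-1}(\mu,V)$, the variables $F$ and $G$ are independent, so that only the rounding errors contribute to $\E F^2G$ under $\DN_{2m-1}(\mu,V)$. That of $M_1$ contributes $O((nr)^{-1/2})$. That of $N_1$ has conditional mean $O(|F|n^{-1/2})$, given the rounded value, and contributes $O(r^{1/2}/n)$. So the two expectations differ by at least $c(r/n)^{1/2}$ if $r\ge r_0$.

Under both laws, $\|F^2G\|_q\le Cq^2$ for $q\ge2$, by hypercontractivity (O'Donnell, 2014, Chapter~10). H\"older's inequality now shows that their total variation distance $D$ satisfies
\[
 D\log^2(3/D)\ge c\,(r/n)^{1/2}.
\]
In particular, discrete normal approximation fails if $r\asymp n$.
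\end{remark}

\subsection{Subgraph counts in sparse random hypergraphs}
Fix $2\le t\le h$. Let each $t$-subset of $\{1,\dots,n\}$ be an edge independently with probability $p\le1/2$, and let $X_e$ be the edge indicators. For a $t$-uniform hypergraph $F$ with $v_F$ vertices and $e_F$ edges, let $W_F$ be its number of copies, and set
\[
 \nu_F:=n^{v_F}p^{e_F},\qquad Z_F:=\sum_{F'\cong F}\ \prod_{e\in F'}(X_e-p).
\]
The $Z_F$ are Janson's (1994) graph factors. List the connected $F$ with $e_F\ge1$ and $v_F\le h$, ordered by $v_F$ and then by $e_F$, and let $W$ be the vector of their counts.

The difference $Z_F-W_F$ is an affine combination of counts of proper subgraphs of $F$ without isolated vertices. For a disconnected subgraph, the product of the counts of its components is a non-zero multiple of its own count, plus a combination of counts of hypergraphs with fewer vertices. By induction, $Z_F-W_F$ is therefore a polynomial in the preceding coordinates of $W$. Thus $(Z_F)=z(W)$, with $z$ as in Theorem~\ref{skew}. The $Z_F$ are uncorrelated, so that $W^*$ is obtained by successively rounding polynomial shifts of \emph{independent} normal variables.

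\begin{theorem}\label{subgraph}
Let $\Phi:=\min\{n,\min_F\nu_F\}$, the inner minimum being over the list. There are $B$ and $C$, depending only on $h$, such that, for $n\ge2h$,
\[
 \dtv(\law(W),\law(W^*))\le C\,\Phi^{-1/2}(\log n)^B .
\]
\end{theorem}

For $t=2$ and fixed $p$, Sah, Sawhney \& Zhu (2024) proved the corresponding local limit theorem, with error $n^{-1/2+o(1)}$. Since $\Phi\ge np^{\binom ht/h}$ whenever this is at least $1$, Theorem~\ref{subgraph} is effective down to a polylogarithmic factor above the density at which the complete hypergraph on $h$ vertices first appears.

\begin{proof}
We may assume that $\Phi$ exceeds a large power of $\log n$. Then $\nu_I\ge\Phi$ for every hypergraph $I$ with between $1$ and $h$ vertices, isolated vertices being allowed. Each $Z_F$ has only the Hoeffding order $e_F$, and $\var Z_F\asymp\nu_F$. So \eqref{kernel} holds with $b=1$ and $\gamma=0$, and $\lambda_{\min}(V)\ge c\Phi$.

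A joint fourth cumulant of the $Z_F$ is a sum over quadruples of copies $F_1,\dots,F_4$, with union $U$. A term vanishes unless $U$ is connected and each of its edges is covered at least twice, and it is then $O(p^{e_U})$. The sum $\sum_e\E(D_eZ_F)^4$ is bounded by a sum of the same kind. There are boundedly many patterns of overlap, each occurring at most $n^{v_U}$ times. So $\delta\le C/\Phi$ will follow if we show that $\nu_U^2\le\Phi^{-2}\prod_i\nu_{F_i}$.

Let $U_l$ consist of the vertices and edges covered at least $l$ times. Then $\prod_i\nu_{F_i}=\nu_U^2\nu_{U_3}\nu_{U_4}$, and we need $\nu_{U_3}\nu_{U_4}\ge\Phi^2$. If $U_4\ne\emptyset$, this follows from $\nu_{U_4}\ge\Phi$ and
\[
 \nu_{U_3}^3\nu_{U_4}=\prod_i\nu_{F_i\cap U_3}\ge\Phi^4 .
\]
Suppose that $U_4=\emptyset$. Every $F_i$ meets $U_3$. Otherwise, intersecting edges of $F_i$ would be shared with the same other copy; as the copies are connected, that copy would equal $F_i$, and the pair would be disjoint from the remaining two. Now split $U_3$ into vertex disjoint pieces, according to which three copies cover them. Each piece lies within one copy, and at least two pieces are non-empty. Hence $\nu_{U_3}\ge\Phi^2$.

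Finally, vertex disjoint copies of $F$ in the hypergraph $\{e\colon X_e^+\ne X_e^-\}$ form a matching for $Z_F$, because every hypergraph in the list is connected. Split the vertices into $L$ nearly equal parts. By the second moment method, a given part contains no such copy with probability at most $CL^h/\Phi$. So $\e_2(L)\le CL^{h+1}/\Phi$, and Theorem~\ref{skew} applies.
\end{proof}

\section{Technicalities}\label{tech}
\subsection{Fourth moments, and the proof of Lemma~\ref{low}}\label{fourth}
Let $F\in\HH_j$ and $G\in\HH_{j'}$, with Hoeffding terms $F_J$ and $G_J$. Define
\[
 \Gamma(F,G):=\tfrac12\sum_u\E\{D_uF\,D_uG\mid X\},\qquad
 S_l(F,G):=\sum\E\{F_{J_1\cup J_2}F_{J_1\cup J_3}G_{J_4\cup J_2}G_{J_4\cup J_3}\},
\]
where the last sum is over pairwise disjoint sets with $|J_2|=|J_3|=l$, $|J_1|=j-l$ and $|J_4|=j'-l$.

\begin{lemma}\label{four}
We have $\E\Gamma(F,G)=j\,\E FG$ and $\var\Gamma(F,G)\le C\delta$. Also $|S_l(F,F)|\le C\delta$ for $1\le l<j$.
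\end{lemma}

\begin{proof}
Let $\Pi_m$ be the projection onto Hoeffding order $m$. Then $\Pi_{j+j'}(FG)$ is the sum of $F_JG_{J'}$ over disjoint pairs $J,J'$, and so
\[
 \|\Pi_{j+j'}(FG)\|_2^2=\sum_{l=0}^{\min(j,j')}S_l(F,G).
\]
For each $u$, choose an orthonormal basis of the centred square integrable functions of $X_u$, and call its elements labels with index $u$. Let $f$ and $g$ be the coefficients of $F$ and $G$ in the product basis. They are functions of sets of labels, and vanish if an index is repeated. Each variable occurs exactly twice in each term of $S_l$. Thus $S_l$ is obtained from
\[
 \tilde S_l:=\sum_{\beta_1,\beta_4}\Bigl(\sum_{|\beta_2|=l}f_{\beta_1\beta_2}\,g_{\beta_4\beta_2}\Bigr)^2\ \ge\ 0
\]
by expanding the square, and deleting the terms in which some index $u$ occurs in all four factors. For a given $u$, Cauchy--Schwarz bounds the sum of the moduli of these terms by
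\[
 C\sum_{J\ni u}\E F_J^2\sum_{J\ni u}\E G_J^2\le C\,\E(D_uF)^2\,\E(D_uG)^2 .
\]
Hence $|S_l-\tilde S_l|\le C\delta$.

Now $\tilde S_0=\E F^2\E G^2$ and $\|\Pi_0(FG)\|_2^2=(\E FG)^2$. If $j=j'$, then $\tilde S_j=(\E FG)^2$, while $\E FG=0$ if $j\ne j'$. So, up to an error of at most $C\delta$, the cumulant $\kappa(F,F,G,G)$ is the sum of the remaining $\tilde S_l$ and of $\|\Pi_m(FG)\|_2^2$, $1\le m<j+j'$. These are all non-negative, and so each is at most $C\delta$.

It remains to consider $\Gamma$. If $\E_u$ integrates out $X_u$, then
\[
 \E\{D_uF\,D_uG\mid X\}=F(1-\E_u)G+G(1-\E_u)F-(1-\E_u)(FG).
\]
As $\sum_u(1-\E_u)=\sum_mm\Pi_m$, this gives $2\Gamma(F,G)=\sum_m(j+j'-m)\Pi_m(FG)$, and the claims follow.
\end{proof}

To prove Lemma~\ref{low}, write $s:=s_1(\th)$ and $Y:=\th^TZ=\sum_jF_j$, where $F_j\in s\HH_j$, and set $\psi(t):=\E e^{itY}$. Exchanging $X_u$ and $X_u'$ shows that
\[
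 \E\{F_je^{itY}\}=\frac1{2j}\sum_u\E\{D_uF_j\,D_ue^{itY}\}.
\]
Now $|D_ue^{itY}-ite^{itY}D_uY|\le\frac12t^2(D_uY)^2$, and $\sum_u\E|D_uF_j|(D_uY)^2\le Cs^3\delta^{1/2}$ by Cauchy--Schwarz. Using Lemma~\ref{four} to replace each $\Gamma(F_j,F_l)$ by its mean, we obtain
\[
 |\psi'(t)+ts^2\psi(t)|\le C\delta^{1/2}(s^2+s^3),\qquad 0\le t\le1 .
\]
Integrating the derivative of $e^{t^2s^2/2}\psi(t)$ over $[0,1]$ completes the proof.\qed

\subsection{Proof of Lemma~\ref{good}}
Fix $j$, and take $F\in\HH_j$, with mixed differences $t_J=t_J(F)$. Let $w_u(F):=\sum_{J\ni u}t_J^2$, and let $F^\om_u$ be the change in $F(X^\om)$ when $\om_u$ is flipped. The coefficient of $\prod_{u\in J}\om_u$ in $F(X^\om)$ is $2^{-j}t_J$, so that $w_u(F)\le C\E_\om(F_u^\om)^2$ by Parseval's identity. For each $\om$, the family $(F_u^\om)_u$ has the same law as $(D_uF)_u$. Hence
\begin{equation}\label{wu}
 \sum_u\E w_u(F)^2\le C\delta .
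\end{equation}

For $F,G\in\HH_j$, the sum $\sum_Jt_J(F)t_J(G)$ has mean $2^j\E FG$. By the Efron--Stein inequality for the independent pairs $(X_u^+,X_u^-)$, its variance is at most $\sum_u\E\{w_u(F)w_u(G)\}\le C\delta$.

Next, expand
\[
 \|t^{\langle l\rangle}\|_{(4)}^4=\sum t_{J_1\cup J_2}t_{J_1\cup J_3}t_{J_4\cup J_2}t_{J_4\cup J_3}.
\]
If the four sets are disjoint, each index occurs in exactly two factors, and a non-zero expectation arises only if both use the same copy of the variable. So these terms have total expectation $4^jS_l(F,F)$. In each other term, some index $u$ occurs in all four factors, and the terms for a given $u$ sum to at most $Cw_u(F)^2$. Thus $\E\|t^{\langle l\rangle}\|_{(4)}^4\le C\delta$, by Lemma~\ref{four} and \eqref{wu}.

Lastly, ${\rm Var}_\om F(X^\om)\le\E_\om\sum_u(F_u^\om)^2$, by the Poincar\'e inequality. The right hand side has mean at most $2j$. Since the $D_uF$ are independent given $X$, its variance is at most
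\[
 \var\sum_u(D_uF)^2\le4\,\var\Gamma(F,F)+\sum_u\E(D_uF)^4\le C\delta .
\]

Now choose a basis of $\R^d$ modulo the kernel of $s_j$, orthonormal for the quadratic form $s_j^2$. Vectors $\th$ in the kernel have $\th^TZ^{(j)}=0$ almost surely. Apply Chebyshev's inequality to the first and third estimates, and Markov's inequality to the second, for the elements of this basis. Outside an event of probability $C\delta^{1/2}$, this gives (ii) and (iii) for the basis vectors, and puts each sum $\sum_Jt_J(F)t_J(G)$ within $1/(2d)$ of its mean. Bilinearity and the triangle inequality then give (i)--(iii) for all $\th$.\qed

\subsection{Proof of Lemma~\ref{linear}}
Divide the indices into at least $\frac13\sum_u\sin^2a_u$ groups, in each of which $\sum\sin^2a_u\ge1$. For each group, consider the sum of the squared coefficients of those monomials of $R$ that meet it. These sums total at most $k\|R\|_2^2$. Select the $m:=(k+4)M$ groups with the smallest sums, and let $R_1$ be the part of $R$ that involves any of them. Then $\|R_1\|_2^2\le CM^{-3k-2}$. Hence, for $M$ large,
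\[
 \beta:=(m+1)^k(2M)^{k/2}\|R_1\|_2\le1/e .
\]

Replace $e^{iR_1}$ by $\sum_{l<M}(iR_1)^l/l!$. By \eqref{hyper}, the error in $L^1$ is at most $\|R_1\|_M^M\le e^{-M}$. Split the multilinear expansion of $R_1^l$ according to which of the selected groups each monomial meets. There are at most $(m+1)^{kl}$ parts, and they are orthogonal, so that each has $L^2$ norm at most $\|R_1\|_{2l}^l\le\{(2M)^{k/2}\|R_1\|_2\}^l$.

Each part is free of at least $m-kM=4M$ of the selected groups, and $R-R_1$ is free of them all. Averaging first over the signs in these groups gives a factor $\prod|\cos a_u|\le e^{-2M}$. So the expectation in the lemma has modulus at most $e^{-M}+e^{-2M}\sum_l\beta^l\le Ce^{-M}$.\qed

\subsection{Proof of Lemma~\ref{thin}}
We first reduce $\|\tau\|^2$ to the range $[A/2,A^2]$, by treating the positions $1,\dots,j$ in turn, and stopping as soon as $\|\tau\|^2\le A^2$.

Suppose that $\|\tau\|^2>A^2$, and that position $l$ is next. For $u\in I_l$, let $d_u$ be the sum of the squares of the entries that have $u$ in this position. Class $0$ consists of those $u$ with $d_u\le A/L$, and class $h\ge1$ of those with $2^{h-1}A/L<d_u\le2^hA/L$. At most $A$ classes are non-empty, so that one of them, class $h$ say, has
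\[
 N:=\sum_{u\text{ in class }h}d_u\ge\|\tau\|^2/A>A .
\]
Restrict $I_l$ to this class, which multiplies $q(\tau)$ by at most $A^2$, and put $D:=2^hA/L$.

If $N\le LD$, do nothing more. Otherwise, keep each index of the class independently with probability $\rho:=LD/N$. The new value of $\|\tau\|^2$ has mean $LD$, and variance at most $\rho DN=(LD)^2/L$. To control $\|\tau_S\|_{(4)}$, we may suppose that $l\in S$, since $\tau_{S^c}=\tau_S^T$. Let $\tau^u$ be the block of rows of $\tau_S$ that have $u$ in position $l$. Then
\[
 \|\tau_S\|_{(4)}^4=\sum_{u,u'}\|\tau^u(\tau^{u'})^T\|^2,
\]
in Frobenius norm, and the terms with $u=u'$ are at most $d_u^2$. So the expected value after sampling is at most
\[
 \rho^2\|\tau_S\|_{(4)}^4+\rho DN\le\{q(\tau)+1/L\}(LD)^2 .
\]
By Chebyshev's and Markov's inequalities, there is an outcome with $LD/2\le\|\tau\|^2\le2LD$, in which all these norms are at most $2^{k+1}$ times this bound.

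In either case, at the end of the step, $A/2\le\|\tau\|^2\le2LD$, and the value $q$ that $q(\tau)$ had at its start has been replaced by at most $C(A^2q+1/L)$. If $h=0$, then $\|\tau\|^2\le2A$, and we stop. If $h\ge1$, at most $4L$ indices remain in $I_l$. Were all $j$ positions treated without stopping, we should have $\|\tau\|^2\le(4L)^jL^{-2k}\le1$, a contradiction. So we arrive at
\[
 A/2\le\|\tau\|^2\le A^2,\qquad q(\tau)\le CA^{2k}/L=CA^{-6}.
\]

Now let $Y:=\sum_ua_u^2$, so that $\E Y=2^{j-1}\|\tau\|^2$. Write $\eta_v\eta_{v'}=2I[v=v']+\zeta_{vv'}$, and note that $\E(\sum c_{vv'}\zeta_{vv'})^2\le C\sum c_{vv'}^2$ for any real array $(c_{vv'})$. Expand $Y$ in this way in each of the positions $2,\dots,j$. The term that has $\zeta$ in the positions belonging to $S$ has coefficient matrix $2^{j-1-|S|}\tau_S\tau_S^T$. Since different positions are independent,
\[
 \|Y-\E Y\|_2\le C\max_S\|\tau_S\|_{(4)}^2\le CA^{-3}\|\tau\|^2 .
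\]
With $d_u$ now referring to position $1$, it also follows from \eqref{hyper} that
\[
 \Bigl\|\sum_ua_u^4\Bigr\|_2\le C\sum_ud_u^2\le C\|\tau_{\{1\}}\|_{(4)}^4\le CA^{-2}.
\]
Both polynomials have degree at most $4k$. So, by \eqref{hyper} again, we have $Y\ge\|\tau\|^2\ge A/2$ and $\max_u|a_u|\le1$, except with probability $C\exp\{-cA^{1/k}\}$. When these both hold, $\sum_u\sin^2a_u\ge Y/2\ge A/4$.\qed

\end{document}
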